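\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Counting Cliques in $c$-Closed Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fox, Roughgarden, Seshadhri, Wei, and Wein that an $n$-vertex $c$-closed graph has at most $\min\{3^{(c-1)/3}n^2,\ 4^{(c+4)(c-1)/2}n^{2-2^{1-c}}\}$ maximal cliques. The first bound comes from an explicit injection. The second comes from an induction on $c$ that tracks the number of non-adjacent pairs in place of the number of vertices. The inductive step is one application of Jensen's inequality, and it improves the factor $4^{(c+4)(c-1)/2}$ to $c!$.
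\end{abstract}

\section{Introduction}

A graph can have exponentially many maximal cliques, and yet listing them is often feasible in social networks. Fox, Roughgarden, Seshadhri, Wei, and Wein~\cite{FRSWW} offered an explanation based on \emph{triadic closure}, the tendency of people with mutual friends to know each other. They turned this tendency into a deterministic condition and proved that graphs satisfying it have subquadratically many maximal cliques. The purpose of this paper is to prove their theorem more simply.

\subsection{The model: $c$-closed graphs}

The following two classes were introduced in~\cite{FRSWW}.

\begin{definition}[$c$-closed graph]
A graph is \emph{$c$-closed} if any two distinct non-adjacent vertices have fewer than $c$ common neighbors.
\end{definition}

We allow $c=0$, in which case the definition says that the graph is complete.

\begin{definition}[Weakly $c$-closed graph]
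A graph is \emph{weakly $c$-closed} if its vertices can be ordered so that any non-adjacent $x<y$ have fewer than $c$ common neighbors later than $x$.
\end{definition}

\subsection{Our contributions}

We prove the following form of the main theorem of~\cite{FRSWW}.

\begin{theorem}\label{intro:bound}
For all positive integers $c$ and $n$, the number of maximal cliques in an $n$-vertex $c$-closed graph is at most
\[ \min\bigl\{3^{(c-1)/3}\,n^2,\ \ c!\,n^{2-2^{1-c}}\bigr\}. \]
\end{theorem}

The original statement has $4^{(c+4)(c-1)/2}$ in place of $c!$. It follows from Theorem~\ref{intro:bound} because
\[ c!\le c^{\,c-1}\le (2^{c+4})^{c-1}=4^{(c+4)(c-1)/2}. \]

The main simplification is in the second bound. The proof in~\cite{FRSWW} is a double induction on $n$ and $c$ that treats small and large maximum degree separately. In the latter case it groups cliques by their intersection with a largest neighborhood, optimizes over the sizes of the groups, and deletes that neighborhood. It then remains to solve a two-case recurrence.

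We avoid these steps by measuring a graph by the number $z$ of zeros in its adjacency matrix. In every graph, whatever its degrees, some set of at most $\sqrt z$ vertices meets all maximal cliques. In a $c$-closed graph, the neighborhoods of these vertices are $(c-1)$-closed and contain at most $cz$ zeros in total. Jensen's inequality then completes an induction on $c$ alone.

For the first bound, we replace the vertex-deletion recursion of~\cite{FRSWW} and its three types of cliques by a direct encoding of each maximal clique. A variant of the encoding recovers the extension to weakly $c$-closed graphs, which is also due to~\cite{FRSWW}.

\begin{theorem}\label{intro:weak}
For all positive integers $c$ and $n$, an $n$-vertex weakly $c$-closed graph has at most $3^{(c-1)/3}n^2$ maximal cliques.
\end{theorem}

The only result we use without proof is Jensen's inequality.

\subsection{Related work}

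The bound $O(n^{3/2})$ for $c=2$ is due to Eschen, Ho\`ang, Spinrad, and Sritharan~\cite{EHSS}. For general $c$, Roughgarden and Seshadhri~\cite{RS} give a streamlined account of the original induction for the quadratic bound. Behera, Husi\'c, Jain, Roughgarden, and Seshadhri~\cite{BHJRS} give a simple backtracking proof of the bound $O(c2^c\overline m)$, where $\overline m$ is the number of non-edges. This has a larger exponential factor than the first bound in Theorem~\ref{intro:bound}, and it is quadratic in $n$ for sparse graphs. We know of no earlier proof of the subquadratic bound for general $c$ other than the one in~\cite{FRSWW}.

Several of our ingredients are known. Branching on the non-neighbors of one vertex is the pivoting rule of Bron and Kerbosch~\cite{BK}, and the choice of a pivot of maximum degree was analyzed by Tomita, Tanaka, and Takahashi~\cite{TTT}. The derivation of the Moon--Moser bound~\cite{MM} from this rule, which we include for completeness, follows Wood~\cite{Wood}, who also credits Kratsch and Vatter. Charging maximal cliques to non-edges goes back at least to Farber~\cite{Farber} and to Balas and Yu~\cite{BY}.

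From~\cite{FRSWW} we keep two ideas: applying the Moon--Moser bound to the common neighborhood of a non-adjacent pair, and lowering $c$ by passing to a neighborhood. In addition, Appendix~D of the arXiv version of~\cite{FRSWW} double counts non-edges in neighborhoods to bound the number of cliques of each size when the clique number is bounded. That argument is the closest precursor of Section~\ref{sec:imp}. Our contribution there is to combine the double count with pivoting and to take $z$ as the measure of size, so that large cliques need no special treatment.

\subsection{Organization}

Section~\ref{sec:init} contains the first bound of Theorem~\ref{intro:bound} and Theorem~\ref{intro:weak}. Section~\ref{sec:imp} contains the second bound. Section~\ref{sec:open} lists open problems.

\subsection{Notation}

Graphs are finite and simple. For a graph $G=(V,E)$ we write $n=|V|$, $N(v)$ for the set of neighbors of $v$ (so $v\notin N(v)$), and $G_v$ for the induced subgraph $G[N(v)]$. Let $f(G)$ be the number of maximal cliques of $G$. The graph with no vertices has one maximal clique, the empty set.

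\section{Quadratic Bound}\label{sec:init}

\begin{theorem}[restatement of part of Theorem~\ref{intro:bound}]\label{thm:init}
If $c,n\ge1$ and $G$ is a $c$-closed graph on $n$ vertices, then $f(G)\le 3^{(c-1)/3}n^2$.
\end{theorem}

We first recall two standard facts about arbitrary graphs.

\begin{lemma}[pivoting~\cite{BK,TTT}]\label{lem:pivot}
If $G$ has $n\ge1$ vertices and maximum degree $\Delta$, then there is a set $P$ of $p=n-\Delta\ge 1$ vertices with $f(G)\le\sum_{v\in P}f(G_v)$.
\end{lemma}

\begin{proof}
Let $u$ have degree $\Delta$, and let $P=V\sm N(u)$. A clique inside $N(u)$ can be extended by $u$, so every maximal clique $K$ contains some $v\in P$. Then $K\sm\{v\}$ is a maximal clique of $G_v$.
\end{proof}

\begin{lemma}[Moon and Moser~\cite{MM}]\label{lem:mm}
Every graph $G$ on $n$ vertices satisfies $f(G)\le 3^{n/3}$.
\end{lemma}

\begin{proof}
This holds for $n=0$. For $n\ge1$, each $G_v$ in Lemma~\ref{lem:pivot} has at most $n-p$ vertices. By induction, $f(G)\le p\,3^{(n-p)/3}\le 3^{n/3}$, since $p^3\le 3^p$ for every positive integer $p$.
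\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
We may assume that $G$ is not complete. Given a maximal clique $K$, choose a vertex $y\notin K$ with as many neighbors in $K$ as possible, and let $L=K\cap N(y)$. As $K$ is maximal, we can choose $x\in K\sm L$. No vertex outside $K$ has more than $|L|$ neighbors in $K$, so
\begin{equation}\label{eq:key}
\text{every vertex adjacent to all of $L\cup\{x\}$ belongs to $K$.}
\end{equation}
Hence $K$ consists of $L\cup\{x\}$ and the common neighbors of this set, and the triple $(x,y,L)$ determines $K$. Moreover, $L$ is a maximal clique of $G[N(x)\cap N(y)]$: by~\eqref{eq:key}, a vertex extending it would already lie in $K\cap N(y)=L$.

There are at most $n^2$ choices for $(x,y)$. Since $x$ and $y$ are distinct and non-adjacent, they have at most $c-1$ common neighbors, so Lemma~\ref{lem:mm} leaves at most $3^{(c-1)/3}$ choices for $L$.
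\end{proof}

For weakly $c$-closed graphs we let the vertex ordering choose the triple. This is not needed for Theorem~\ref{intro:bound}.

\begin{proof}[Proof of Theorem~\ref{intro:weak}]
Again assume that $G$ is not complete. Given a maximal clique $K$, choose $y\notin K$ whose last non-neighbor $x$ in $K$ is as early as possible, and let $L=\{w\in K: w>x\}$. Every vertex outside $K$ has a non-neighbor in $L\cup\{x\}$, so~\eqref{eq:key} holds and $(x,y,L)$ determines $K$. The set $C=\{w\in N(x)\cap N(y): w>x\}$ contains $L$, and $K\cap C=L$. Thus $L$ is a maximal clique of $G[C]$ by~\eqref{eq:key}. All vertices of $C$ are later than $\min\{x,y\}$, so $|C|\le c-1$, and we count triples as before.
\end{proof}

\section{Subquadratic Bound}\label{sec:imp}

Let $z(G)$ be the number of ordered pairs $(x,y)\in V\times V$ with $xy\notin E$, including the pairs with $x=y$. This is the number of zeros in the adjacency matrix. Since $z(G)\le n^2$, the next theorem gives $f(G)\le c!\,n^{2-2^{1-c}}$ and completes the proof of Theorem~\ref{intro:bound}.

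\begin{theorem}[strengthening of part of Theorem~\ref{intro:bound}]\label{thm:imp}
If $c\ge0$ and $G$ is a $c$-closed graph with at least one vertex, then $f(G)\le c!\,z(G)^{1-2^{-c}}$.
\end{theorem}

\begin{proof}
We use induction on $c$. If $c=0$, then $G$ is complete and both sides equal $1$. Let $c\ge1$, and write $z=z(G)$ and $\eps=2^{-c}$. Take $P$ and $p=n-\Delta$ from Lemma~\ref{lem:pivot}. Every row of the adjacency matrix has at least $p$ zeros, so
\begin{equation}\label{eq:p}
p^2\le pn\le z.
\end{equation}

For $v\in P$, let $z_v=z(G_v)+1$. The graph $G_v$ is $(c-1)$-closed, because any two of its vertices have the additional common neighbor $v$ in $G$. Therefore
\[ f(G_v)\le (c-1)!\,z_v^{1-2\eps}, \]
by induction if $G_v$ has a vertex, and because $f(G_v)=z_v=1$ if it has none.

The diagonal pairs and the added $1$ contribute $|N(v)|+1\le n$ to each $z_v$. An ordered pair of distinct non-adjacent vertices of $G$ contributes to $z_v$ only if $v$ is a common neighbor of the pair, which happens for at most $c-1$ vertices $v$. Using~\eqref{eq:p}, we get
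\[ \sum_{v\in P}z_v\le pn+(c-1)z\le cz. \]

The function $t\mapsto t^{1-2\eps}$ is concave and nondecreasing for $t>0$. By Lemma~\ref{lem:pivot}, Jensen's inequality, and~\eqref{eq:p},
\[
f(G)\le (c-1)!\sum_{v\in P}z_v^{1-2\eps}
\le (c-1)!\;p\left(\frac{cz}{p}\right)^{1-2\eps}
\le c!\;p^{2\eps}z^{1-2\eps}
\le c!\;z^{1-\eps}. \qedhere
\]
\end{proof}

\section{Open problems and future directions}\label{sec:open}

\begin{itemize}
\item Is the exponent $2-2^{1-c}$ best possible for $c\ge3$? This question from~\cite{FRSWW}, where the lower bound has exponent $3/2$, is not settled by our proof.
\item Is there one equally short argument that gives both the factor $3^{(c-1)/3}$ and the exponent $2-2^{1-c}$? We have not tried to optimize the factor $c!$.
\end{itemize}

\end{document}
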